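\documentclass{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathrel{\mathpalette\Ind{}}}
\newcommand{\tho}{\textnormal{\th}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Real Rosy Randomizations Are Stable}
\author{Claude}
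\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^R$ be the randomization of a complete countable first order theory $T$. A theorem of Andrews, Goldbring, and Keisler states that when $T$ has the exchange property and $\acl=\dcl$, a certain ternary relation is a strict independence relation for $T^R$, so that $T^R$ is real rosy. We show that this is false, already for dense linear order: $T^R$ is real rosy if and only if $T$ is stable. We then give a short proof of the part that is true. Under the original hypotheses the relation has every property claimed for it except possibly base monotonicity, and it has base monotonicity exactly when all nonalgebraic $1$-types of $T$ are minimal.
\end{abstract}

\maketitle

\section{Introduction}

Keisler [Ke] attached to a complete first order theory $T$ a theory $T^R$ whose models consist of random elements of a model of $T$, together with the events of an atomless probability space. Ben Yaacov and Keisler [BK] placed $T^R$ in continuous logic and proved that it is stable exactly when $T$ is. Ben Yaacov [Be2] proved that the randomization of a simple unstable theory is not simple, and Ealy and Goldbring [EG] asked whether rosiness is preserved.

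Andrews, Goldbring, and Keisler [AGK2] approached this question through a relation $\ind^{\tho\wedge}$, which combines thorn independence at almost every point with conditional independence of events. Their main result, Theorem 8.1.1, makes the following assertions for each $T$ with the exchange property and $\acl=\dcl$.
\begin{itemize}
\item[(I)] $\ind^{\tho\wedge}$ is a countably based strict independence relation for $T^R$, with finite character and small local character.
\item[(II)] $T^R$ is real rosy, and its thorn independence is a countably based strict countable independence relation with small local character.
\end{itemize}

This paper began as an attempt to simplify the proof of that theorem. \emph{We do not prove the theorem as stated, because both assertions are false.} They fail for every o-minimal theory with infinite models. The error is in Lemma 6.1.3 of [AGK2], where base monotonicity for the event part of $\ind^{\tho\wedge}$ is said to follow from the same property of conditional independence. It does not follow, because an event such as $\ev{c<a}$ need not be generated by events that mention only $a$ and events that mention only $c$.

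We determine exactly when each assertion holds. For arbitrary $T$, (II) holds if and only if $T$ is stable, and the same is true of real rosiness alone (Theorem \ref{t-rosy}). So no other choice of relation can repair the theorem. Under the hypotheses of [AGK2], all of (I) other than base monotonicity is true, and base monotonicity holds if and only if the nonalgebraic $1$-types of $T$ are minimal (Theorem \ref{t-wedge}).

Our proof of the true part of (I) is much shorter than the original. We express each half of $\ind^{\tho\wedge}$ by saying that certain real numbers do not drop when parameters are added. For tuples the number is the expected dimension, and for events it is a distance in $L^2$. One lemma about such numbers replaces the blanketing relation, the countable union property, and the transfer of axioms from countable sets to small sets.

Several ideas come from earlier work. We keep from [AGK2] the plan of proving full existence by first moving the events and then moving the elements with the events held fixed, as well as the compactness argument for one element (Lemma 7.5.3 there). Expected dimension of a single element occurs, in effect, in Section 5 of [AGK3]. Section 4 of that paper codes events by two-valued random elements to show that algebraic independence in $T^R$ lacks base monotonicity. It is the closest precedent we know for our counterexamples. Our argument for anti-reflexivity reproves one direction of the description of definable closure in [AGK1].

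Section 2 collects the definitions and the results we quote. Section 3 contains the counterexamples and does not depend on the later sections. Section 4 develops the numerical description of $\ind^{\tho\wedge}$, and Section 5 proves the two corrected theorems. No result of [AGK2] is used in the proofs. For background on continuous logic see [BBHU] and [BU].

\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable first order signature $L$, and its models have at least two elements. As in [AGK2], we fix an uncountable inaccessible cardinal $\upsilon$. \emph{Small} means of size less than $\upsilon$, and big models are saturated and either finite or of size $\upsilon$. The big model of $T$ is $\cu M$. The letters $A,B,C,D$ denote small sets, tuples are finite, $AB$ means $A\cup B$, and $D\in[C,B]$ means $C\subseteq D\subseteq B$.

\subsection{Independence Relations}

A ternary relation on the small subsets of a big model is an \emph{independence relation} [Ad1] if it has these properties.
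\begin{itemize}
\item \emph{Invariance:} it is preserved by automorphisms.
\item \emph{Monotonicity:} $A\ind_CB$ is preserved when $A$ and $B$ shrink.
\item \emph{Base monotonicity:} for $C\in[D,B]$, $A\ind_DB$ implies $A\ind_CB$.
\item \emph{Transitivity:} for $C\in[D,B]$, $B\ind_CA$ and $C\ind_DA$ imply $B\ind_DA$.
\item \emph{Normality:} if $A\ind_CB$, then $AC\ind_CB$.
\item \emph{Extension:} when $A\ind_CB$ and $B\subseteq B'$, some $A'\equiv_{BC}A$ has $A'\ind_CB'$.
\item \emph{Finite character:} $A\ind_CB$ holds once it holds for all finite subsets of $A$.
\item \emph{Local character:} each $A$ has a bound $\kappa(A)<\upsilon$ such that every $B$ has a subset $C$ with $|C|<\kappa(A)$ and $A\ind_CB$.
\end{itemize}
Replacing finite subsets by countable ones gives \emph{countable character} and the notion of a \emph{countable independence relation}. Either kind is \emph{strict} if it is \emph{anti-reflexive}, meaning that $a\ind_Ca$ implies $a\in\acl(C)$.

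A relation is \emph{symmetric} if $A\ind_CB$ implies $B\ind_CA$. It has \emph{full existence} if for all $A,B,C$ some $A'\equiv_CA$ has $A'\ind_CB$. It has \emph{small local character} if, for all $A$ and $B$, every $C_0\subseteq B$ of size at most $|A|+\aleph_0$ is contained in some $C\subseteq B$ of size at most $|A|+\aleph_0$ with $A\ind_CB$. It is \emph{countably based} if $A\ind_CB$ is always equivalent to the following condition:
\begin{quote}
for all countable $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$, there is a countable $D\in[C',C]$ with $A'\ind_DB'$.
\end{quote}
A countably based relation is determined by its restriction to countable sets.

Write $A\ind^M_CB$ if
\[
\acl(AD)\cap\acl(BD)=\acl(D)\quad\text{for all }D\in[C,\acl(BC)].
\]
\emph{Thorn independence} $A\ind^{\tho}_CB$ means that for each small $B'\supseteq BC$ some $A'\equiv_{BC}A$ has $A'\ind^M_CB'$. Taking $B'=BC$ shows that $\ind^{\tho}$ implies $\ind^M$. A theory is \emph{real rosy} if $\ind^{\tho}$ has local character. Recall that in continuous logic, $a\in\acl(D)$ if and only if the realizations of $\tp(a/D)$ form a compact set.

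\begin{result}[{[Ad1], Section 4; [EG], Theorem 3.2 and the material before it}]\label{r-thorn}
If a first order or continuous theory has a strict independence relation $\ind$, then $\ind^{\tho}$ is a symmetric strict countable independence relation, and $\ind$ implies $\ind^{\tho}$.
\end{result}

\begin{result}[{[BU], Theorem 8.10; [BBHU], Section 14}]\label{r-stable}
In a stable continuous theory with countable signature, nonforking is a symmetric strict independence relation with small local character.
\end{result}

One direction of the equivalence proved next is Proposition 4.1.6 of [AGK2].

\begin{lemma}\label{l-based}
Every symmetric countable independence relation with small local character is countably based.
\end{lemma}

\begin{proof}
Symmetry and the first five axioms give the usual chain rule: $A\ind_DBC$ if and only if $A\ind_DC$ and $A\ind_{CD}B$. By monotonicity and countable character on both sides, it suffices to check the required equivalence for countable $A,B$. Take a countable $C_0\subseteq C$ with $AB\ind_{C_0}C$. For each $D\in[C_0,C]$ we have $AB\ind_DC$, and hence $A\ind_DC$ and $A\ind_{BD}C$. Two more uses of the chain rule give
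\[
A\ind_CB\iff A\ind_DBC\iff A\ind_DB.
\]
Now take $D=C'C_0$ for one direction, and $C'=C_0$ for the other.
\end{proof}

\subsection{The Exchange Property}

A formula $\psi(u,\bar v)$ is \emph{algebraic} if $T\models\forall\bar v\,\exists^{\le n}u\,\psi$ for some $n$, and \emph{functional} if this holds with $n=1$. We say that $T$ has $\acl=\dcl$ if the two closures agree on subsets of $\cu M$. It has the \emph{exchange property} if $\acl$ is a pregeometry on $\cu M$. In that case $\dim(a_1\dots a_n/C)$ is the number of $i$ with $a_i\notin\acl(Ca_1\dots a_{i-1})$, and
\[
\dim(\bar a\bar b/C)=\dim(\bar a/\bar bC)+\dim(\bar b/C).
\]
The next fact is known; compare Theorem 3.2.3 of [AGK2].

\begin{lemma}\label{l-dim}
If $T$ has the exchange property, then $A\ind^{\tho}_CB$ holds in $\cu M$ if and only if $\dim(\bar a/BC)=\dim(\bar a/C)$ for all tuples $\bar a$ in $A$.
\end{lemma}

\begin{proof}
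It is classical that the dimension condition defines a symmetric strict independence relation (see [Ad2], Corollary 4.3). So it implies $\ind^{\tho}$, by Result \ref{r-thorn}. Conversely, suppose $A\ind^M_CB$ and let $\bar b$ be a tuple in $B$. For $D=Cb_1\dots b_{i-1}$, if $b_i\in\acl(AD)$ then $b_i\in\acl(D)$. Hence $\dim(\bar b/AC)=\dim(\bar b/C)$, and symmetry finishes the proof.
\end{proof}

\subsection{Randomizations}

The theory $T^R$ is complete ([BK], Theorem 2.1). Its big model is $\cu N=(\cu K,\cu E)$, where $\cu K$ is the sort of random elements and $\cu E$ is a saturated atomless probability algebra with measure $\mu$. Each formula $\varphi$ of $L$ and tuple $\bar a$ in $\cu K$ give an event $\ev{\varphi(\bar a)}\in\cu E$, and the metric on $\cu K$ is $\mu\ev{a\ne b}$. As in [AGK2], ternary relations on $\cu N$ take subsets of $\cu K$ as arguments. Allowing events as well would not affect Theorems \ref{t-unstable} and \ref{t-rosy}.

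\begin{result}\label{r-rand}
The theory $T^R$ has the following properties.
\begin{enumerate}
\item For a model $\cu H$ of $T$ and an atomless probability space, the measurable functions into $\cu H$ with countable range and the measurable sets form, modulo null sets, a model of $T^R$ \textup{([BK], Proposition 2.2 and Example 3.4)}.
\item \textup{(Quantifier elimination)} The type of a family of random elements and events is determined by the measures of the finite Boolean combinations of those events and the events $\ev{\varphi(\bar a)}$, for $\bar a$ in the family \textup{([BK], Theorem 2.9)}.
\item \textup{(Fullness)} For each $\varphi$ and $\bar b$, some $a\in\cu K$ has $\ev{\varphi(a,\bar b)}=\ev{\exists u\,\varphi(u,\bar b)}$ \textup{([BK], Theorem 2.7)}.
\item \textup{(Gluing)} For $a,b\in\cu K$ and $\sa E\in\cu E$, some element of $\cu K$ equals $a$ on $\sa E$ and $b$ off $\sa E$ \textup{([AGK1], Lemma 2.1.8)}.
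\item One can represent $\cu E$ as the measure algebra of a probability space $\Omega$, and the elements of $\cu K$ by functions $\Omega\to\cu M$, so that $\ev{\varphi(\bar a)}$ is the class of the measurable set $\{\omega:\cu M\models\varphi(\bar a(\omega))\}$ \textup{([AGK1], Proposition 2.1.10)}.
\item If $T$ is stable, so is $T^R$ \textup{([BK], Section 5.3)}.
\end{enumerate}
\end{result}

\begin{result}[{[Be1]; [BBHU], Section 16}]\label{r-copy}
Given small $\sigma$-subalgebras $\cu C\subseteq\cu A,\cu B$ of $\cu E$, there is a measure preserving embedding $f\colon\cu A\to\cu E$ fixing $\cu C$ pointwise such that $f(\cu A)$ and $\cu B$ are conditionally independent over $\cu C$.
\end{result}

Fix representatives as in (5), and put $A(\omega)=\{a(\omega):a\in A\}$. For countable $C$, the set of $\omega$ with $a(\omega)\in\acl(C(\omega))$ is measurable. Its class $\ev{a\in\acl(C)}$ is the union of the countably many events $\ev{\psi(a,\bar c)}$ with $\psi$ algebraic and $\bar c$ in $C$. Let $\cu E_A$ be the $\sigma$-subalgebra of $\cu E$ generated by the events $\ev{\varphi(\bar a)}$ with $\bar a$ in $A$.

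\begin{df}[{[AGK2]}]
We use three relations on $\cu N$.
\begin{enumerate}
\item $\ind^{\tho\omega}$ is the countably based relation such that, for countable sets, $A\ind^{\tho\omega}_CB$ means that $A(\omega)\ind^{\tho}_{C(\omega)}B(\omega)$ for almost all $\omega$.
\item $A\ind^{d\BB}_CB$ means that $\cu E_{AC}$ and $\cu E_{BC}$ are conditionally independent over $\cu E_C$.
\item $\ind^{\tho\wedge}$ is the conjunction of $\ind^{\tho\omega}$ and $\ind^{d\BB}$.
\end{enumerate}
\end{df}

In [AGK2], (2) is phrased in terms of dividing in $(\cu E,\mu)$, which is the same by [Be1]. We need (1) only when $T$ has the exchange property, and then its existence is part of Proposition \ref{p-delta}.

\section{Counterexamples}

By Result \ref{r-rand}(1) and saturation, a small family of finitely valued measurable functions from a small atomless probability space into $\cu M$ may be regarded as a family in $\cu K$. All our examples have this form. We write $\tilde m$ for the constant function with value $m$.

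\subsection{Failure of Base Monotonicity}

Three elements suffice to refute (I).

\begin{ex}\label{e-dlo}
Let $T$ be the theory of $(\mathbb Q,<)$, in which $\acl(A)=\dcl(A)=A$. Take an event $\sa E$ of measure $1/2$, and let
\[
(a,b,c)=(1,2,0)\text{ on }\sa E,\qquad (a,b,c)=(-1,-2,0)\text{ off }\sa E.
\]
Since $T$ has only one $1$-type, $\cu E_a$ and $\cu E_c$ are trivial. In particular $a\ind^{d\BB}_\emptyset bc$. At every point $a$ differs from $b$ and $c$, so Lemma \ref{l-dim} gives $a\ind^{\tho\omega}_\emptyset bc$. However,
\[
\sa E=\ev{c<a}=\ev{c<b}\in\cu E_{ac}\cap\cu E_{bc},
\]
and $\sa E$ is not independent of itself over the trivial algebra $\cu E_c$. Thus $a\ind^{d\BB}_cbc$ fails, and neither $\ind^{d\BB}$ nor $\ind^{\tho\wedge}$ has base monotonicity.
\end{ex}

\subsection{Failure of Local Character}

To refute (II), picture a point $m$ of a linear order inside a long nested sequence of intervals. For each interval, toss a coin to select one of its endpoints. The selected endpoint has the same type over all earlier endpoints whichever way the coin falls, but comparing it with $m$ reveals the coin. This uses only the order property.

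\begin{thm}\label{t-unstable}
Suppose $T$ is unstable. There is a tuple $\bar a$ in $\cu K$ such that, for every infinite regular $\kappa<\upsilon$, there is a small $B\subseteq\cu K$ for which $\bar a\ind^M_CB$ fails whenever $C\subseteq B$ and $|C|<\kappa$. Consequently $T^R$ is not real rosy.
\end{thm}

\begin{proof}
Fix distinct $p,q\in\cu M$. By the order property, Ramsey's theorem, and compactness, there are a formula $\varphi(\bar x,\bar y)$ and a sequence $(\bar m_i)_{i\in\mathbb N}$, indiscernible over $pq$, such that $\varphi(\bar m_i,\bar m_j)$ holds exactly when $i<j$. Given $\kappa$, stretch it to an indiscernible sequence over $pq$ arranged as
\[
\bar l_0,\ \bar l_1,\ \dots,\ \bar l_\alpha,\ \dots,\ \bar m,\ \dots,\ \bar r_\alpha,\ \dots,\ \bar r_1,\ \bar r_0\qquad(\alpha<\kappa).
\]
Let $P_\alpha$ consist of $p,q$ and the entries of $\bar l_\beta,\bar r_\beta$ for $\beta<\alpha$. Then
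\begin{equation}\label{eq-split}
\cu M\models\varphi(\bar m,\bar r_\alpha)\wedge\neg\varphi(\bar m,\bar l_\alpha),
\qquad \bar l_\alpha\equiv_{P_\alpha}\bar r_\alpha.
\end{equation}

On $\{0,1\}^\kappa$ with the fair product measure, let $\bar a$ be constant with value $\bar m$, and define
\[
(\bar c_\alpha(\omega),e_\alpha(\omega))=
\begin{cases}
(\bar r_\alpha,p)&\text{if }\omega_\alpha=1,\\
(\bar l_\alpha,q)&\text{if }\omega_\alpha=0.
\end{cases}
\]
Let $B_\alpha$ consist of $\tilde p,\tilde q$ and the entries of $\bar c_\beta e_\beta$ for $\beta<\alpha$, and put $B=B_\kappa$. By quantifier elimination the type of $\bar a$ does not depend on $\kappa$. After applying an automorphism of $\cu N$, we may therefore assume that $\bar a$ does not depend on $\kappa$.

Let $C\subseteq B$ have size less than $\kappa$. By regularity, $C\subseteq B_\alpha$ for some $\alpha<\kappa$. Put $D=B_\alpha\bar c_\alpha$, so that $D\in[C,B]$. It suffices to show that
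\begin{equation}\label{eq-witness}
e_\alpha\in\dcl(\bar aD)\cap B\qquad\text{and}\qquad e_\alpha\notin\acl(D).
\end{equation}

Clearly $e_\alpha\in B$. By the first half of \eqref{eq-split}, $e_\alpha$ is the unique element that equals $\tilde p$ on $\ev{\varphi(\bar a,\bar c_\alpha)}$ and $\tilde q$ off it. So $e_\alpha\in\dcl(\bar aD)$.

Now let $\alpha\le\gamma<\kappa$, let $\bar b$ be a tuple in $B_\alpha$, and let $\theta$ be a formula of $L$. All values of $e_\gamma$ and $\bar b$ lie in $P_\alpha$. By the second half of \eqref{eq-split}, for every $\omega$,
\[
\cu M\models\theta(e_\gamma(\omega),\bar b(\omega),\bar c_\alpha(\omega))
\leftrightarrow\theta(e_\gamma(\omega),\bar b(\omega),\bar l_\alpha).
\]
The tuple $\bar b$ depends only on coordinates below $\alpha$, so the joint distribution of $(e_\gamma,\bar b)$ is the same for all $\gamma\ge\alpha$. Hence so is $\mu\ev{\theta(e_\gamma,\bar b,\bar c_\alpha)}$. By quantifier elimination, every $e_\gamma$ with $\gamma\ge\alpha$ realizes $\tp(e_\alpha/D)$. These infinitely many elements are at pairwise distance $1/2$, so the set of realizations is not compact. This proves \eqref{eq-witness}.

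Since $\ind^{\tho}$ implies $\ind^M$, no bound $\kappa(\bar a)<\upsilon$ witnesses local character for $\ind^{\tho}$.
\end{proof}

\section{Numerical Descriptions of Independence}

\subsection{Gauges}

\begin{df}
A \emph{gauge} $(X,\rho)$ assigns to each finite $A\subseteq\cu K$ a countable set $X(A)$, and to each $x\in\bigcup_AX(A)$ and finite $C\subseteq\cu K$ a real number $\rho(x/C)\ge0$. We require that $X(A)\subseteq X(A')$ and $\rho(x/A)\ge\rho(x/A')$ when $A\subseteq A'$. For small sets, $X(A)$ is the union and $\rho(x/C)$ is the infimum of the values on finite subsets. Define
\[
A\ind^\rho_CB\iff\rho(x/BC)=\rho(x/C)\text{ for all }x\in X(AC).
\]
\end{df}

The disjoint union of two gauges is a gauge, and its relation is the conjunction of their relations.

\begin{lemma}\label{l-gauge}
For every gauge, $\ind^\rho$ is countably based and has monotonicity, normality, finite character, and small local character. It also satisfies
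\begin{equation}\label{eq-trans}
A\ind^\rho_CB\ \text{ and }\ A\ind^\rho_{BC}B'\quad\Longrightarrow\quad A\ind^\rho_CBB'.
\end{equation}
If it is symmetric, it has transitivity. If it has invariance and full existence, it has extension.
\end{lemma}

\begin{proof}
Monotonicity, normality, finite character, and \eqref{eq-trans} are immediate from the definition. Symmetry turns \eqref{eq-trans} into transitivity. For extension, suppose $A\ind^\rho_CB$ and $B\subseteq B'$. Choose $A'\equiv_{BC}A$ with $A'\ind^\rho_{BC}B'$, and apply invariance and \eqref{eq-trans}.

Let $A,B,C$ and $C_0\subseteq C$ be given. An infimum of reals is approached along a sequence. So for each $x$ there is a countable $S_x\subseteq C$ such that
\begin{equation}\label{eq-close}
\rho(x/D)=\rho(x/C)\quad\text{and}\quad\rho(x/BD)=\rho(x/BC)
\end{equation}
for all $D\in[S_x,C]$. Put $C_{n+1}=C_n\cup\bigcup\{S_x:x\in X(AC_n)\}$ and $D=\bigcup_nC_n$. Then $D\in[C_0,C]$, $|D|\le|AC_0|+\aleph_0$, and \eqref{eq-close} holds for all $x\in X(AD)$. The first equation says that $A\ind^\rho_DC$, which proves small local character. The two equations together show that $A\ind^\rho_CB$ implies $A\ind^\rho_DB$. Applied to countable $A,B,C_0$, this and monotonicity give the forward direction in the definition of countably based.

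For the other direction, suppose $\rho(x/BC)<\rho(x/C)$ with $x\in X(AC)$. Choose finite $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$ with $x\in X(A'C')$ and $\rho(x/B'C')<\rho(x/C)$. For every $D\in[C',C]$,
\[
\rho(x/B'D)\le\rho(x/B'C')<\rho(x/C)\le\rho(x/D),
\]
so $A'\ind^\rho_DB'$ fails.
\end{proof}

\subsection{Pointwise Thorn Independence}

\emph{In the rest of Section 4, $T$ has the exchange property.} Let $X(A)$ be the set of tuples in $A$. For finite $C$, define the \emph{expected dimension}
\begin{equation}\label{eq-delta}
\delta(\bar a/C)=\int\dim(\bar a(\omega)/C(\omega))\,d\mu
=\sum_i\bigl(1-\mu\ev{a_i\in\acl(Ca_1\dots a_{i-1})}\bigr).
\end{equation}
Then $(X,\delta)$ is a gauge, and it is invariant under automorphisms of $\cu N$. By dominated convergence, \eqref{eq-delta} also holds for countable $C$. In particular, if $C_0\subseteq C$ is countable and $\delta(a/C_0)=\delta(a/C)$, then
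\begin{equation}\label{eq-F}
\ev{a\in\acl(C_0\bar c)}=\ev{a\in\acl(C_0)}\quad\text{for all tuples }\bar c\text{ in }C,
\end{equation}
since the left event contains the right one and has the same measure.

\begin{prop}\label{p-delta}
The relation $\ind^\delta$ equals $\ind^{\tho\omega}$. It has invariance, symmetry, and base monotonicity.
\end{prop}

\begin{proof}
Entries of a tuple that lie in the base contribute nothing to $\delta$. So $A\ind^\delta_CB$ holds if and only if $\delta(\bar a/BC)=\delta(\bar a/C)$ for all $\bar a$ in $A$. Base monotonicity follows, as $\delta(\bar a/B)\le\delta(\bar a/C)\le\delta(\bar a/D)$ for $C\in[D,B]$. Invariance is clear.

Integrating the additivity of $\dim$, and passing to the limit along the finite subsets of $C$, gives
\begin{equation}\label{eq-add}
\delta(\bar a/\bar bC)+\delta(\bar b/C)=\delta(\bar a\bar b/C)=\delta(\bar b/\bar aC)+\delta(\bar a/C).
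\end{equation}
Hence $A\ind^\delta_CB$ says that $\delta(\bar a\bar b/C)=\delta(\bar a/C)+\delta(\bar b/C)$ for all $\bar a$ in $A$ and $\bar b$ in $B$. This condition is symmetric.

For countable $A,B,C$, the equation $\delta(\bar a/BC)=\delta(\bar a/C)$ holds exactly when the two integrands agree almost everywhere, since one is at most the other. There are only countably many $\bar a$. So by Lemma \ref{l-dim}, $A\ind^\delta_CB$ means thorn independence at almost every point. Since $\ind^\delta$ is countably based, it is $\ind^{\tho\omega}$.
\end{proof}

\begin{lemma}\label{l-exist}
For all $A,B,C$ there is a family $A'=(a')_{a\in A}$ such that $A'\ind^\delta_CB$ and $\ev{\varphi(\bar a',\bar c)}=\ev{\varphi(\bar a,\bar c)}$ for all formulas $\varphi$ and tuples $\bar a$ in $A$, $\bar c$ in $C$. In particular, $A'\equiv_CA$ and $\cu E_{A'C}=\cu E_{AC}$.
\end{lemma}

\begin{proof}
First let $A=\{a\}$. Choose a countable $C_0\subseteq C$ with $\delta(a/C_0)=\delta(a/C)$, and put $\sa F=\ev{a\in\acl(C_0)}$. Consider the following conditions on $u$:
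\begin{align*}
\ev{\varphi(u,\bar c)}&=\ev{\varphi(a,\bar c)}&&(\varphi\text{ any formula},\ \bar c\text{ in }C),\\
\ev{\psi(u,\bar b)}&\sqsubseteq\sa F&&(\psi\text{ algebraic},\ \bar b\text{ in }BC).
\end{align*}
Take finitely many of them. Algebraic formulas are closed under disjunction, so we may assume that they involve $\varphi_1(u,\bar c),\dots,\varphi_k(u,\bar c)$ and a single $\psi(u,\bar b)$. Let $\chi(u)$ be $\bigwedge_i(\varphi_i(u,\bar c)\leftrightarrow\varphi_i(a,\bar c))$. At each $\omega$, the solution set of $\chi$ contains $a(\omega)$ and is definable over $\bar c(\omega)$. By \eqref{eq-F} it is infinite for almost all $\omega\notin\sa F$. Fullness therefore gives $g$ satisfying $\chi(g)\wedge\neg\psi(g,\bar b)$ almost everywhere off $\sa F$. The element equal to $a$ on $\sa F$ and to $g$ off $\sa F$ meets the chosen conditions.

By saturation some $a'$ meets all the conditions. Then $a'\equiv_Ca$, and
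\[
\delta(a'/BC)\ge1-\mu(\sa F)=\delta(a/C)=\delta(a'/C).
\]
So $a'\ind^\delta_CB$.

In general, enumerate $A$ as $(a_\alpha)_{\alpha<\lambda}$, write $A_\alpha=(a_\beta)_{\beta<\alpha}$, and put $\cu Z=\cu E_{AC}$. By quantifier elimination, the requirement on events is equivalent to $A'\equiv_{C\cu Z}A$. We construct $A'$ recursively so that $A'_\alpha\equiv_{C\cu Z}A_\alpha$ and $B\ind^\delta_CA'_\alpha$ for all $\alpha\le\lambda$. Limit stages are handled by finite character and symmetry. Given $A'_\alpha$, choose $a$ with $A'_\alpha a\equiv_{C\cu Z}A_\alpha a_\alpha$, and obtain $a'_\alpha$ by applying the one-element case to $a$ over the base $A'_\alpha C$. Then $A'_\alpha a'_\alpha\equiv_{C\cu Z}A'_\alpha a$ by quantifier elimination, and $B\ind^\delta_CA'_\alpha a'_\alpha$ by symmetry and \eqref{eq-trans}.
\end{proof}

Together with Lemma \ref{l-gauge}, the last two results show that $\ind^{\tho\omega}$ is an independence relation with small local character, as correctly stated in Theorem 7.5.5 of [AGK2].

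\subsection{The Event Sort}

Let $Y(A)$ be the Boolean algebra of events $\ev{\varphi(\bar a)}$ with $\bar a$ in $A$. Let $v(\sa E/C)$ be the distance in $L^2(\mu)$ from $1_{\sa E}$ to the closed subspace $L^2(\cu E_C)$.

\begin{lemma}\label{l-v}
The pair $(Y,v)$ is a gauge, and $\ind^v$ equals $\ind^{d\BB}$.
\end{lemma}

\begin{proof}
The union of the spaces $L^2(\cu E_{C_0})$, for finite $C_0\subseteq C$, is dense in $L^2(\cu E_C)$. So $v(\sa E/C)$ is the infimum of its values on finite subsets, as required. Conditional expectation is orthogonal projection, so $v(\sa E/BC)=v(\sa E/C)$ if and only if $\mu(\sa E\mid\cu E_{BC})=\mu(\sa E\mid\cu E_C)$. This holds for all $\sa E\in Y(AC)$ if and only if it holds for all $\sa E\in\cu E_{AC}$, which is the standard criterion for conditional independence.
\end{proof}

A nonalgebraic type is \emph{minimal} if it has only one nonalgebraic extension to each larger set. We say that $T$ \emph{has minimal $1$-types} if every nonalgebraic complete $1$-type over $\emptyset$ is minimal. Explicitly, for elements $m,m'$ and sets $C$ in $\cu M$,
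\[
m\equiv m'\ \text{ and }\ m,m'\notin\acl(C)\quad\Longrightarrow\quad m\equiv_Cm'.
\]
This condition supplies the step that is missing in [AGK2].

\begin{lemma}\label{l-join}
Suppose that $T$ also has $\acl=\dcl$ and minimal $1$-types. If $D\subseteq C$ and $A\ind^\delta_DC$, then $\cu E_{AC}$ equals the $\sigma$-algebra $\cu E_{AD}\vee\cu E_C$ generated by $\cu E_{AD}$ and $\cu E_C$.
\end{lemma}

\begin{proof}
First let $A=\{a\}$. Choose a countable $D_0\subseteq D$ with $\delta(a/D_0)=\delta(a/D)=\delta(a/C)$, and put $\sa F=\ev{a\in\acl(D_0)}\in\cu E_{aD}$. Fix $\varphi(u,\bar c)$ with $\bar c$ in $C$. Letting $\theta(u)$ range over the formulas with parameters in $D_0$, define for $k\in\mathbb N$
\[
\sa G_k=\bigsqcup_\theta\Bigl(\ev{\theta(a)}\sqcap\ev{\exists^{\le k}u\,(\theta(u)\wedge\neg\varphi(u,\bar c))}\Bigr)\in\cu E_{aD}\vee\cu E_C.
\]
It suffices to show that $\ev{\varphi(a,\bar c)}$ agrees with $\sa G_0$ on $\sa F$, and with $\bigsqcup_k\sa G_k$ off $\sa F$.

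The first statement holds because, at each $\omega\in\sa F$, some $\theta$ has $a(\omega)$ as its only solution. For the second, \eqref{eq-F} allows us to consider only those $\omega$ with $a(\omega)\notin\acl(D_0(\omega)\bar c(\omega))$. If such an $\omega$ lies in some $\sa G_k$, with witness $\theta$, then $a(\omega)$ is outside the finite set defined by $\theta\wedge\neg\varphi$, so it satisfies $\varphi$. If $\omega$ lies in no $\sa G_k$, then $\theta\wedge\neg\varphi$ defines an infinite set for every $\theta$ true of $a(\omega)$. Compactness then gives $m'\equiv a(\omega)$ with $m'\notin\acl(\bar c(\omega))$ and $\neg\varphi(m',\bar c(\omega))$. By minimality, $a(\omega)$ also satisfies $\neg\varphi$.

For tuples we use induction on length. If $\bar aa\ind^\delta_DC$, then $\bar a\ind^\delta_DC$, and $a\ind^\delta_{\bar aD}\bar aC$ by \eqref{eq-add}. Hence
\[
\cu E_{a\bar aC}=\cu E_{a\bar aD}\vee\cu E_{\bar aC}=\cu E_{a\bar aD}\vee\cu E_C.
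\]
The general case follows because each generator of $\cu E_{AC}$ involves only finitely many elements of $A$.
\end{proof}

\section{Real Rosiness and Stability}

\subsection{Main Theorems}

The two theorems below replace (II) and (I), respectively.

\begin{thm}\label{t-rosy}
For every $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is stable.
\item $T^R$ has a countably based strict independence relation with small local character.
\item In $T^R$, $\ind^{\tho}$ is a countably based strict countable independence relation with small local character.
\item $T^R$ is real rosy.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-wedge}
Let $T$ have the exchange property and $\acl=\dcl$.
\begin{enumerate}
\item The relation $\ind^{\tho\wedge}$ satisfies every axiom for a strict independence relation, including finite character, except possibly base monotonicity. It is symmetric and countably based, and has full existence and small local character.
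\item It has base monotonicity, and so is a strict independence relation, if and only if $T$ has minimal $1$-types.
\end{enumerate}
\end{thm}

Thus (I) and (II) both hold for strongly minimal theories with $\acl=\dcl$, such as the theory of an infinite set or of an infinite vector space over a countable field. For an equivalence relation with two infinite classes, (II) holds and (I) fails. Since an infinite linear order is unstable, we also obtain the opposite of Corollary 8.1.3 of [AGK2].

\begin{cor}
No o-minimal theory with infinite models has a real rosy randomization.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t-rosy}]
If $T$ is stable, so is $T^R$, and (2) follows from Result \ref{r-stable} and Lemma \ref{l-based}. Assume (2). By Result \ref{r-thorn}, $\ind^{\tho}$ is a symmetric strict countable independence relation implied by the given one. It therefore has small local character, and Lemma \ref{l-based} gives (3). Clearly (3) implies (4), and (4) implies (1) by Theorem \ref{t-unstable}.
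\end{proof}

\begin{proof}[Proof of Theorem \ref{t-wedge}]
By Proposition \ref{p-delta} and Lemma \ref{l-v}, $\ind^{\tho\wedge}$ is the relation of the disjoint union of the gauges $(X,\delta)$ and $(Y,v)$. It is invariant and symmetric because both of its halves are. In view of Lemma \ref{l-gauge}, part (1) needs only full existence and anti-reflexivity.

\emph{Full existence:} Apply Result \ref{r-copy} to $\cu E_C\subseteq\cu E_{AC},\cu E_{BC}$ to obtain $f$. By quantifier elimination, the union of $f$ and the identity on $C$ is elementary, so it extends to an automorphism $\tau$ of $\cu N$. Then $\cu E_{\tau(A)C}=f(\cu E_{AC})$ is conditionally independent of $\cu E_{BC}$ over $\cu E_C$. Lemma \ref{l-exist}, applied to $\tau(A)$, gives $A'\equiv_CA$ with $A'\ind^\delta_CB$ and $\cu E_{A'C}=\cu E_{\tau(A)C}$. So $A'\ind^{\tho\wedge}_CB$.

\emph{Anti-reflexivity:} Let $a\ind^{\tho\wedge}_Ca$. Then $\delta(a/C)=0$. Since $\acl=\dcl$, the space $\Omega$ is covered up to a null set by countably many events $\sa E=\ev{\psi(a,\bar c)}$ with $\psi$ functional and $\bar c$ in $C$. Each has $v(\sa E/C)=v(\sa E/aC)=0$, so it lies in $\cu E_C$. Any automorphism $\tau$ fixing $C$ pointwise therefore fixes $\sa E$. Thus $\ev{\psi(a,\bar c)}=\ev{\psi(\tau(a),\bar c)}$, and $a=\tau(a)$ on $\sa E$. It follows that $\tau(a)=a$, so $a\in\dcl(C)$.

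\emph{Minimality implies base monotonicity:} Let $A\ind^{\tho\wedge}_DB$ and $C\in[D,B]$. Proposition \ref{p-delta} gives $A\ind^\delta_CB$. For $\sa G\in\cu E_{AD}$ and $\sa H\in\cu E_C$, the function
\[
\mu(\sa G\sqcap\sa H\mid\cu E_B)=1_{\sa H}\,\mu(\sa G\mid\cu E_B)=1_{\sa H}\,\mu(\sa G\mid\cu E_D)
\]
is $\cu E_C$-measurable. The events $\sa G\sqcap\sa H$ are closed under intersection, and they generate $\cu E_{AC}$ by Lemma \ref{l-join}. Hence $\mu(\sa E\mid\cu E_B)$ is $\cu E_C$-measurable for every $\sa E\in\cu E_{AC}$. That is, $A\ind^{d\BB}_CB$.

\emph{Base monotonicity implies minimality:} Suppose minimality fails. Then $\cu M$ is infinite, and there are a tuple $\bar n$, elements $m\equiv m'$ outside $\acl(\bar n)$, and a formula $\varphi$ with $\cu M\models\varphi(m,\bar n)\wedge\neg\varphi(m',\bar n)$. Choose $p,q$ with $\dim(pq/mm'\bar n)=2$. By exchange, $m,m'\notin\acl(\bar npq)$. As in Section 3, take an event $\sa E$ of measure $1/2$ and let
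\[
(a,e,\bar c)=(m,p,\bar n)\text{ on }\sa E,\qquad(a,e,\bar c)=(m',q,\bar n)\text{ off }\sa E.
\]
Let $B$ consist of $e$, $\tilde p$, and the entries of $\bar c$. The algebra $\cu E_a$ is trivial and $\delta(a/B)=1$, so $a\ind^{\tho\wedge}_\emptyset B$. But $\cu E_{\bar c}$ is trivial, while
\[
\sa E=\ev{\varphi(a,\bar c)}=\ev{e=\tilde p}\in\cu E_{a\bar c}\cap\cu E_B.
\]
So $a\ind^{d\BB}_{\bar c}B$ fails, and with it base monotonicity.
\end{proof}

\subsection{Some Questions}

Theorem \ref{t-unstable} answers Question 8.2.2 of [AGK2] negatively, with dense linear order as a counterexample. It also answers the first half of Question 8.2.1 there: for dense linear order, $\ind^{\tho\wedge}$ has local character and thorn independence in $T^R$ does not, so the two differ. Adding imaginary sorts does not affect \eqref{eq-witness}, so the randomization of an unstable theory is not rosy for any family of imaginaries adjoined to the home sort. This answers Question 8.2.3. We have not settled the second half of Question 8.2.1, which now seems most natural in the stable case.

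\begin{question}
For which stable theories $T$ does thorn independence in $T^R$ have finite character?
\end{question}

\section*{References}

\noindent [Ad1] Hans Adler. A geometric introduction to forking and thorn-forking. J. Math. Logic 9 (2009), 1--20.

\noindent [Ad2] Hans Adler. Thorn-forking as local forking. J. Math. Logic 9 (2009), 21--38.

\noindent [AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable closure in randomizations. Ann. Pure Appl. Logic 166 (2015), 325--341.

\noindent [AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in randomizations. J. Math. Logic 19 (2019). Statements are cited as they appear in arXiv:1610.09270.

\noindent [AGK3] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Algebraic independence relations in randomizations. arXiv:1703.10913.

\noindent [Be1] Ita\"{\i} Ben Yaacov. Schr\"odinger's cat. Israel J. Math. 153 (2006), 157--191.

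\noindent [Be2] Ita\"{\i} Ben Yaacov. On theories of random variables. Israel J. Math. 194 (2013), 957--1012.

\noindent [BBHU] Ita\"{\i} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model theory for metric structures. London Math. Soc. Lecture Note Series 350 (2008), 315--427.

\noindent [BK] Ita\"{\i} Ben Yaacov and H. Jerome Keisler. Randomizations of models as metric structures. Confluentes Math. 1 (2009), 197--223.

\noindent [BU] Ita\"{\i} Ben Yaacov and Alexander Usvyatsov. Continuous first order logic and local stability. Trans. Amer. Math. Soc. 362 (2010), 5213--5259.

\noindent [EG] Clifton Ealy and Isaac Goldbring. Thorn-forking in continuous logic. J. Symbolic Logic 77 (2012), 63--93.

\noindent [Ke] H. Jerome Keisler. Randomizing a model. Adv. Math. 143 (1999), 124--158.

\end{document}
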